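\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Df}{D_{\mathrm{fwd}}}
\newcommand{\Dr}{D_{\mathrm{rev}}}
\newcommand{\De}{D_{\mathrm{end}}}
\newtheorem{result}{Result}

\begin{document}

\title{Optimal combination of entropy production bounds and fluctuation
theorems in systems with multiple interacting components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

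\begin{abstract}
Stochastic thermodynamics supplies many lower bounds on entropy production. In
a network of interacting systems they can be applied separately to each
``unit'', a set of systems whose dynamics is self-contained. Wolpert proposed
combining such local bounds into a global one, but his rules for adding the
bounds of overlapping units need side conditions. Here I solve the combination
problem for every dependency network. I determine exactly which expected
entropy productions the units can have together. It follows that the best way
to combine local lower bounds is a fractional packing, with no side
conditions. The main result concerns fluctuations. For a linear combination
$Z$ of the units' trajectory-level entropy productions, I give finite,
necessary and sufficient conditions for $\langle e^{-Z}\rangle\le 1$ to hold
for all processes on the network, and I list all $Z$ for which equality always
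holds. In particular, every linear second law of the network has a
fluctuation version, whose optimal tail exponent is explicit.
\end{abstract}

\section{Introduction}

Stochastic thermodynamics assigns an \textbf{entropy production} (EP),
$\sigma$, to each trajectory of a continuous-time Markov chain, however far
the chain is from equilibrium~\cite{seifert05,seifert12}. The EP obeys the
integral fluctuation theorem (IFT) $\av{e^{-\sigma}}=1$. This implies the
second law, $\av\sigma\ge0$, and shows that negative values of $\sigma$ are
exponentially rare.

Further knowledge of the process sharpens the second law. Two standard
examples are
\begin{equation}
\av\sigma\ge\frac{2\av J^2}{\mathrm{Var}(J)},
\qquad\qquad
\av\sigma\ge\frac{L^2}{2\av M}.
\label{eq:tur}
\end{equation}
The first is the thermodynamic uncertainty relation (TUR), valid for any
time-integrated current $J$ in a stationary state~\cite{barato,hg}. The second
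is a speed limit theorem (SLT), in which $L$ is the $\ell^1$ distance between
the initial and final distributions and $M$ is the number of
jumps~\cite{sfs}.

A cell or a circuit consists of many systems, each responding to only a few
others. Such aggregates are commonly modeled as multipartite
processes~\cite{he,horowitz}. A set $\omega$ of systems that responds to
nothing outside itself is called a unit, and has its own local EP
$\sigma^\omega$. Wolpert~\cite{source} proposed to ``mix and match'' bounds
like Eq.~\eqref{eq:tur}, using on each unit whichever bound applies there, so
as to bound the EP $\sigma^\NN$ of the whole. His general tools include
\begin{equation}
\av{e^{\sigma^\omega-\sigma^\NN}\,\middle|\,\sigma^\omega}=1,
\qquad\qquad
\av{\sigma^\NN}\ge\sum_j\av{\sigma^{\omega_j}}
\quad\text{for disjoint units }\omega_j,
\label{eq:old}
\end{equation}
and an inclusion-exclusion decomposition of $\sigma^\NN$. When units overlap,
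he adds their bounds under extra hypotheses, for instance that the shared
system is frozen, or that a certain ``multi-divergence'' is non-negative.

Related work has produced decompositions of the EP
rate~\cite{wmin,tasnim}, multipartite TURs~\cite{kardes}, fluctuation theorems
for parts of the EP~\cite{ss,crooks,wft}, and bounds based on the loss of
correlations~\cite{boyd,wssl,sudo}. Recent papers continue this program for
circuits, quantum systems and feedback~\cite{condon,qflow,corr}. These works
establish particular inequalities and identities. To my knowledge, it has not
been determined which ones a given network implies.

The closest completeness theorem comes from information theory. Alhejji and
Smith~\cite{as} found all linear combinations of marginal entropies that are
monotone under local operations. In the present language, they treat
expectation values for non-interacting systems, in combinations from which
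heat cancels. My treatment of expectation values extends theirs to interacting
networks and to heat. It borrows their use of secret sharing~\cite{isn} to
build extremal examples, a device also used in~\cite{ilw}.

The main result of this paper is at the level of trajectories. For
$Z=\sum_\omega c_\omega\sigma^\omega$, I show that $\av{e^{-Z}}\le1$ holds for
all processes on a network if and only if the coefficients obey two finite
families of linear constraints. The first family alone is equivalent to
$\av Z\ge0$ holding for all processes. The second fixes how rare negative
values of $Z$ must be. One special case is
\begin{equation}
\av{\exp\Big(\sum_\omega\lambda_\omega\sigma^\omega-\sigma^\NN\Big)}\le1
\qquad\text{if }\lambda_\omega\ge0\text{ and }
\sum_{\omega\ni i}\lambda_\omega\le1\text{ for every system }i.
\label{eq:packft}
\end{equation}
Such weights are called a \textbf{fractional packing}, and the units may
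overlap arbitrarily. Weights of this kind are familiar from the inequalities
of Shearer and Finner~\cite{mt,finner}.

Section~\ref{sec:terms} sets up the notation. Section~\ref{sec:thermo} finds
the attainable expected EPs, entropy flows and entropy changes.
Section~\ref{sec:ft} classifies the fluctuation inequalities and the exact
IFTs. Section~\ref{sec:mix} derives the optimal mix-and-match bounds and
compares them with those of~\cite{source}. The longer proofs are deferred to
the appendices.

\section{Terminology for multipartite processes}
\label{sec:terms}

Let $\NN$ be a finite set of systems, each with a finite state space and
finitely many reservoirs of its own. The joint state is $x$, its restriction
to $A\subseteq\NN$ is $x_A$, and its distribution at time $t\in[0,t_f]$ is
$p(t)$. The network is specified by \textbf{dependency sets}
$r(i)\subseteq\NN$, with $i\in r(i)$.

A \textbf{move} $\mu=(i,k,y)$ takes system $i$ to a new state $y$ by means of
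its reservoir $k$. Write $\MM_i$ for the moves of system $i$, and $x^\mu$ for
the joint state that $\mu$ produces from $x$. A \textbf{multipartite process}
(MPP) is a Markov chain in which each $\mu\in\MM_i$ occurs at a rate
$K_\mu(x,t)$ that depends on $x$ only through $x_{r(i)}$. Let
$\bar K_\mu(x,t):=K_{(i,k,x_i)}(x^\mu,t)$ be the rate of the move that undoes
$\mu$. A trajectory $\vx$ records the initial state and the moves, with their
times.

I make two regularity assumptions. First, the rates are bounded and piecewise
continuous in $t$, and $\bar K_\mu\le CK_\mu$ for some constant $C$. Second,
no move of nonzero rate leaves the support of $p(0)$. The second assumption is
automatic when $p(0)$ has full support. It is needed only for the exact IFTs
(see the end of Appendix~A).

Following~\cite{source}, a \textbf{unit} is a nonempty $\omega\subseteq\NN$
that contains $r(i)$ for each of its members $i$. The trajectory $\vx_\omega$
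of a unit is itself an MPP. I write $\UU$ for the family of all units,
including $\NN$. A statement is \textbf{universal} if it holds for every MPP
with the given dependency sets, whatever its state spaces, rates and initial
distribution. All claims of optimality below refer to this class. Extra
knowledge, such as a bound on the number of states or an uncorrelated initial
distribution, can imply further inequalities.

Three kinds of subfamily of $\UU$ will appear.
\begin{itemize}
\item $F$ is an \textbf{up-set} if every unit that contains a member of $F$ is
itself in $F$.
\item A nonempty up-set is \textbf{anchored} if some system, its anchor, lies
in all of its members.
\item A \textbf{band} is a difference $F\setminus G$ of two (possibly empty)
up-sets $G\subseteq F$. Equivalently, it is a family that contains every unit
lying between two of its members.
\end{itemize}
For a vector $c=(c_\omega)_{\omega\in\UU}$ and $H\subseteq\UU$, put
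$c(H):=\sum_{\omega\in H}c_\omega$. Call $c$ \textbf{admissible} if
$c(F)\ge0$ for every anchored up-set $F$, and define
\begin{equation}
\kappa(c):=\max\{c(H):H\text{ is a band}\}.
\end{equation}
A nonzero admissible $c$ has a positive entry, and singletons are bands, so
then $\kappa(c)>0$.

Finally, let $\CC$ be the cone of non-negative combinations of the indicators
$\one_F$ of anchored up-sets. So $c$ is admissible exactly when
$c\cdot v\ge0$ for all $v\in\CC$. A function $v$ on $\UU$ lies in $\CC$ if and
only if
\begin{equation}
v(\omega)=\sum_{i\in\omega}f_i(\omega),
\qquad\text{with }0\le f_i(\omega)\le f_i(\omega')
\text{ whenever }i\in\omega\subseteq\omega'.
\label{eq:pmas}
\end{equation}
Indeed, each level set $\{\omega\ni i:f_i(\omega)>\theta\}$ is empty or an
up-set anchored at $i$, and integrating its indicator over $\theta\ge0$
recovers $f_i$. Conversely, for $v=\one_F$ take $f_i=\one_F$ at one anchor and
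$f_j=0$ for the other systems. When every nonempty subset is a unit, this is
Sprumont's description of the cooperative games that have a population
monotonic allocation scheme~\cite{sprumont}.

\section{Attainable thermodynamics of multipartite processes}
\label{sec:thermo}

Set $k_B=1$. For any nonempty $A\subseteq\NN$, the change in stochastic
entropy is
\[
\Delta s^A:=\ln p_{x_A(0)}(0)-\ln p_{x_A(t_f)}(t_f),
\]
with expectation $\Delta S^A$. The \textbf{entropy flow} $Q^i$ into system $i$
is the sum of $\ln(\bar K_\mu/K_\mu)$ over the moves that $i$ makes. For a
heat bath obeying local detailed balance, this is absorbed heat divided by
temperature. The \textbf{local EP} of a unit is
\begin{equation}
\sigma^\omega:=\Delta s^\omega-\sum_{i\in\omega}Q^i,
\label{eq:ep}
\end{equation}
and it depends only on $\vx_\omega$. I write
$c\cdot\sigma:=\sum_\omega c_\omega\sigma^\omega$.

\begin{result}\label{res:cone}
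The vectors $(\av{\sigma^\omega})_{\omega\in\UU}$ produced by MPPs with the
given dependency sets are exactly the elements of $\CC$. Hence
$\av{c\cdot\sigma}\ge0$ is universal if and only if $c$ is admissible.
\end{result}

To see that the expected EPs lie in $\CC$, split the usual formula for the EP
of $\omega$ according to which system moves, as in~\cite{he,wmin}. This gives
$\av{\sigma^\omega}=\sum_{i\in\omega}f_i(\omega)$, with
\begin{equation}
f_i(\omega)=\int_0^{t_f}\!dt\sum_{x_\omega}\sum_{\mu\in\MM_i}
K_\mu(x_\omega,t)\,p_{x_\omega}(t)\,
\ln\frac{K_\mu(x_\omega,t)\,p_{x_\omega}(t)}
{\bar K_\mu(x_\omega,t)\,p_{x^\mu_\omega}(t)}.
\end{equation}
Pairing each move with its reverse shows that $f_i\ge0$. If
$i\in\omega\subseteq\omega'$, the rates of $i$ do not involve
$x_{\omega'\setminus\omega}$. The log-sum inequality, applied to the sum over
those coordinates, then gives $f_i(\omega')\ge f_i(\omega)$. So
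Eq.~\eqref{eq:pmas} holds.

The converse is proved in Appendix~B. It uses only spins that flip at constant
rates in a flat energy landscape. Demanding exact detailed balance or
time-independent rates would therefore not shrink the cone.

Several bounds in~\cite{source} also use entropy changes. The next result,
proved in Appendix~D, covers such data for all subsets of systems, whether or
not they are units.

\begin{result}\label{res:heat}
Let real numbers $q_i$ and $h(A)$ be given, for $i\in\NN$ and nonempty
$A\subseteq\NN$. There is a sequence of MPPs with $\Delta S^A=h(A)$ for all
$A$ and $\av{Q^i}\to q_i$ for all $i$ if and only if the function
$\omega\mapsto h(\omega)-\sum_{i\in\omega}q_i$ on $\UU$ lies in $\CC$.
\end{result}

In particular, the whole linear space of pairs $(q,h)$ on which that function
vanishes can be approached. The left side of a universal inequality
$\sum_Aa_A\Delta S^A-\sum_ia'_i\av{Q^i}\ge0$ must vanish on this space. That
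forces $a_A=0$ for non-units $A$, and $a'_i=\sum_{\omega\ni i}a_\omega$. So
every universal inequality of this form is one of those in
Result~\ref{res:cone}.

\section{Classification of multipartite process fluctuation theorems}
\label{sec:ft}

Let $\vP$ be the law of $\vx$. The reverse process starts from $p(t_f)$ and
uses the rates $K_\mu(x,t_f-t)$. Let $\hP$ be the law of its trajectory read
backwards in time, so that $\vP$ and $\hP$ give $x(t_f)$ the same
distribution. A unit is also a unit of the reverse process. The standard
detailed fluctuation relation~\cite{seifert05,source} therefore applies to the
marginals of each unit: they are equivalent measures, and
\begin{equation}
\sigma^\omega=\ln\frac{d\vP_\omega}{d\hP_\omega}.
\label{eq:dft}
\end{equation}

The following is the main result of the paper.

\begin{result}\label{res:main}
The inequality
\begin{equation}
\av{e^{-c\cdot\sigma}}\le1
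\label{eq:main}
\end{equation}
is universal if and only if $c$ is admissible and $\kappa(c)\le1$. For any
other $c$, the left side is unbounded over MPPs.

Moreover, for every nonzero admissible $c$, every MPP and every $a\ge0$,
\begin{equation}
\vP(c\cdot\sigma\le-a)\le e^{-a/\kappa(c)}.
\label{eq:tail}
\end{equation}
The exponent is optimal: there is $\eta(c)>0$ such that, for each $a\ge0$,
some MPP has $\vP(c\cdot\sigma\le-a)\ge\eta(c)\,e^{-a/\kappa(c)}$.
\end{result}

Appendix~A proves the inequalities and Appendix~B proves their sharpness.
Together with Result~\ref{res:cone}, this shows that each universal linear
second law follows by Jensen's inequality from a fluctuation inequality,
namely Eq.~\eqref{eq:main} for $c/\kappa(c)$.

To obtain Eq.~\eqref{eq:packft}, take $c=\one_{\{\NN\}}-\lambda$. An up-set
$F$ anchored at $i$ contains $\NN$, so
$c(F)\ge1-\sum_{\omega\ni i}\lambda_\omega\ge0$. Only the entry $c_\NN\le1$
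can be positive, so $\kappa(c)\le1$.

The exact IFTs can be listed as well. Define a \textbf{tower} to be a chain of
units $\beta_1\supsetneq\dots\supsetneq\beta_n$, with $n\ge0$, together with
families $\DD_1,\dots,\DD_n$ of units such that
\begin{enumerate}
\item the members of $\DD_l$ are pairwise disjoint proper subsets of
$\beta_l$;
\item for $l<n$, the unit $\beta_{l+1}$ is a proper subset of some member of
$\DD_l$.
\end{enumerate}
The last family $\DD_n$ may be empty. Appendix~C proves the following.

\begin{result}\label{res:exact}
The identity $\av{e^{-c\cdot\sigma}}=1$ is universal if and only if $c$ is the
coefficient vector of
\begin{equation}
\sum_{l=1}^n\Big(\sigma^{\beta_l}-\sum_{\alpha\in\DD_l}\sigma^\alpha\Big)
\label{eq:tower}
\end{equation}
for some tower.
\end{result}

The cases with $n=1$ and $|\DD_1|\le1$ are the known IFTs
of~\cite{seifert05,source,wft}. The others follow by a short conditioning
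argument, so the substance of Result~\ref{res:exact} is that the list is
complete.

Neither list grows if the exponent may be any linear combination of the
$\Delta s^A$ and the $Q^i$. By Jensen's inequality and the remark after
Result~\ref{res:heat}, such an exponent must already have the form
$-c\cdot\sigma$. (Other functionals, such as the partial EP of~\cite{ss},
which involves $p(t)$ at intermediate times, are outside this
classification.)

The inequalities contain strictly more than the identities. For three
non-interacting systems, with any initial correlations, consider
\begin{equation}
Z=\sigma^{123}-\tfrac12\big(\sigma^{12}+\sigma^{13}+\sigma^{23}\big).
\end{equation}
Eq.~\eqref{eq:packft} gives $\av{e^{-Z}}\le1$. Now substitute $1$ for each
$\sigma^\omega$ with $|\omega|\ge2$, and $0$ for the others. Every expression
\eqref{eq:tower} becomes non-negative, while $Z$ becomes $-1/2$. So $Z$ is not
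a non-negative combination of towers, and its inequality cannot be obtained by
applying H\"older's inequality to the identities of Result~\ref{res:exact}.

For the same three systems we also have $\av{e^{-Z-\sigma^1}}\le1$, although
the positive coefficients of $Z+\sigma^1$ sum to $2$. The reason is that a
band containing both $\{1\}$ and $\{1,2,3\}$ must contain $\{1,2\}$ and
$\{1,3\}$, so $\kappa$ is still $1$.

\section{Optimal extended TURs, SLTs, and strengthened second laws}
\label{sec:mix}

Suppose we know bounds $\av{\sigma^\omega}\ge b_\omega\ge0$, with $b_\omega=0$
for units about which nothing is known. Then
\begin{equation}
\av{\sigma^\NN}\ge
\max\Big\{\sum_\omega\lambda_\omega b_\omega:
\lambda\text{ is a fractional packing}\Big\},
\label{eq:mix}
\end{equation}
and no larger function of the $b_\omega$, linear or not, is a universal bound.
The inequality follows from Eq.~\eqref{eq:packft} by Jensen's inequality. For
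optimality, linear programming duality supplies $w_i\ge0$ such that
$\sum_{i\in\omega}w_i\ge b_\omega$ for all units and $\sum_iw_i$ equals the
maximum. The function $\omega\mapsto\sum_{i\in\omega}w_i$ lies in $\CC$, so by
Result~\ref{res:cone} some MPP meets all the local bounds and attains
Eq.~\eqref{eq:mix}.

For example, let $\mathcal S$ be a family of units that are in stationary
states, with a current $J_\omega$ measured in each. Using the TUR on these
units and the SLT on the rest, every fractional packing gives
\begin{equation}
\av{\sigma^\NN}\ge
\sum_{\omega\in\mathcal S}\lambda_\omega
\frac{2\av{J_\omega}^2}{\mathrm{Var}(J_\omega)}
+\sum_{\omega\notin\mathcal S}\lambda_\omega\frac{L_\omega^2}{2\av{M_\omega}}.
\end{equation}
No joint statistics of different units are needed.

The gain over Eq.~\eqref{eq:old} is unbounded. Take a projective plane of
order $n$. Put an autonomous signal on each of its $n^2+n+1$ points, and on
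each line put a sensor that reads the signals on that line. Suppose each unit
formed by a sensor and its signals has the bound $b$. Any two of these units
overlap, so Eq.~\eqref{eq:old} gives only $\av{\sigma^\NN}\ge b$. Each point
lies on $n+1$ lines, so the weights $1/(n+1)$ form a fractional packing, and
\begin{equation}
\av{\sigma^\NN}\ge\frac{n^2+n+1}{n+1}\,b\ge nb .
\end{equation}

Suppose next that the entropy changes $\Delta S^A$ are known too. Then the
infimum of the expected global EP, over all MPPs consistent with the data, is
the value of the linear program
\begin{equation}
\min\Big\{v(\NN):\ v\in\CC,\ \ v\ge b,\ \
v(\omega)=\Delta S^\omega-\sum_{i\in\omega}q_i\text{ on }\UU
\text{ for some }q\Big\}.
\label{eq:lp}
\end{equation}
This is a lower bound by Result~\ref{res:cone}. It is the infimum because the
processes in Appendix~D have expected EPs that approach $v$ from above.

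The running example of~\cite{source} has two sensors $A$ and $C$ reading a
medium $B$. Its units are $B$, $AB$, $BC$ and $\NN$. Its anchored up-sets are
$\{\NN\}$, $\{AB,\NN\}$, $\{BC,\NN\}$, $\{AB,BC,\NN\}$ and $\UU$; give them
weights $w_1,\dots,w_5\ge0$. Let $\Delta I$ be the change in the conditional
mutual information $I(A;C\,|\,B)$, and write $[u]_+:=\max(u,0)$. The last
constraint in Eq.~\eqref{eq:lp} reads $w_4-w_1=\Delta I$. Now $v(\NN)$ is at
least each of $v(B)+w_1+w_4$, $v(AB)+w_1$ and $v(BC)+w_1$. Therefore
\begin{equation}
\av{\sigma^\NN}\ge\max\Big\{b_B+|\Delta I|,\ \
\max(b_{AB},b_{BC})+[-\Delta I]_+\Big\}.
\label{eq:fork}
\end{equation}
This is optimal, as is shown by $w_1=[-\Delta I]_+$, $w_2=w_3=0$,
$w_4=[\Delta I]_+$ and $w_5=\max(b_B,\,b_{AB}-w_4,\,b_{BC}-w_4)$. For
comparison, the extended TUR of~\cite{source} is
$\av{\sigma^\NN}\ge b_B+[\Delta I]_+$, with $b_B$ the TUR bound for
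$B$.\footnote{It is also stated in~\cite{source} that
$\av{\sigma^\NN}\ge\av{\sigma^{AB}}+\av{\sigma^{BC}}$ for time-homogeneous
relaxation to the uniform distribution under a flat Hamiltonian. Those
conditions do not suffice. If only $B$ starts out of equilibrium, with $A$ and
$C$ uniform and independent, all four expected EPs are equal and positive.}

Finally, consider the inclusion-exclusion decomposition of~\cite{source}. Let
the units $\omega_1,\dots,\omega_n$ cover $\NN$. For a function $f$ on units,
extended by $f(\emptyset)=0$, put
\[
\widehat{\textstyle\sum}f:=\sum_{\emptyset\ne T\subseteq\{1,\dots,n\}}
(-1)^{|T|+1}f\Big(\bigcap_{j\in T}\omega_j\Big).
\]
The change in ``in-ex information'' is
$\Delta\II:=\widehat\sum\Delta s-\Delta s^\NN$. The entropy flows cancel by
inclusion-exclusion, so $\Delta\II=\widehat\sum\sigma-\sigma^\NN$. Since
$\widehat\sum\av\sigma$ can be negative, no universal bound is drawn from this
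identity in~\cite{source}.

For an anchored up-set $F$, let $\chi(F):=\widehat\sum\one_F$. This is the
Euler characteristic of the simplicial complex whose faces are the sets $T$
with $\bigcap_{j\in T}\omega_j\in F$. Let $\chi_-$ and $\chi_+$ be its
smallest and largest values. By Result~\ref{res:cone} we can write
$\av\sigma=\sum_Fw_F\one_F$ with $w_F\ge0$. Then $\av{\sigma^\NN}=\sum_Fw_F$
and $\av{\Delta\II}=\sum_Fw_F(\chi(F)-1)$, so
\begin{equation}
(\chi_--1)\av{\sigma^\NN}\ \le\ \av{\Delta\II}\ \le\
(\chi_+-1)\av{\sigma^\NN}.
\label{eq:euler}
\end{equation}
Both constants are attained, because each $\one_F$ is. Thus any change in
expected in-ex information, of either sign, forces a proportional EP. The
bound $\av{\sigma^\NN}\ge-\av{\Delta\II}$, obtained in~\cite{wssl} under
conditions on the units, is universal for MPPs if and only if $\chi_-\ge0$.

This criterion can fail. Let six sensors read one medium, and label them by
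the two-element subsets of $\{1,2,3,4\}$. Let $\omega_j$ consist of the medium
and the three sensors whose label contains $j$. Take $F$ to be all units other
than the medium alone. The complex is the complete graph on four vertices, so
$\chi(F)=4-6=-2$. Hence some MPP has $-\av{\Delta\II}=3\av{\sigma^\NN}>0$.

\section*{APPENDIX A: Proof of the fluctuation inequalities}

The proof converts the exponential average into relative entropies of a tilted
measure, as in the duality between Brascamp--Lieb inequalities and
subadditivity of entropy~\cite{cce}.

Fix any $c$ and put $Z=c\cdot\sigma$. By the regularity assumptions, each
$|\sigma^\omega|$ is at most a constant times $1+M$. The number of moves $M$
is dominated by a Poisson variable. So we may define a probability measure
$\vR$ by
\begin{equation}
d\vR=\frac{e^{-Z}}{\av{e^{-Z}}}\,d\vP,
\label{eq:tilt}
\end{equation}
and the following relative entropies are all finite:
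\[
\Df(\omega):=D(\vR_\omega\|\vP_\omega),\qquad
\Dr(\omega):=D(\vR_\omega\|\hP_\omega),\qquad
\De(\omega):=D\big(R_\omega(t_f)\,\|\,p_\omega(t_f)\big).
\]
Here $R_\omega(t_f)$ and $p_\omega(t_f)$ are the laws of $x_\omega(t_f)$ under
$\vR$ and $\vP$.

\subsection*{The function $\Dr-\De$ lies in $\CC$}

Read every trajectory backwards, writing $y(\tau)$ for the right-continuous
version of $x(t_f-\tau)$. This bijection preserves relative entropies. Under
$\hP$, the process $y$ is an MPP with initial law $p(t_f)$ and rates
$k_\mu(y,\tau):=K_\mu(y,t_f-\tau)$.

By Eqs.~\eqref{eq:dft} and \eqref{eq:tilt}, $d\vR/d\hP$ is proportional to
$e^{\sigma^\NN-Z}$. By Eq.~\eqref{eq:ep} it therefore has the form
\[
g_0(y(0))\,g_1(y(t_f))\prod_{\text{moves }(\mu,\tau)\text{ of }y}
W_\mu(y(\tau-),\tau),
\]
with $g_0$, $g_1$ and $W_\mu$ bounded between positive constants. Let
$\phi(y,\tau)$ be the $\hP$-expectation, given $y(\tau)=y$, of $g_1(y(t_f))$
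times the factors $W$ after time $\tau$. It too is bounded between positive
constants. By the generalized Doob transform~\cite{ct}, under $\vR$ the
process $y$ is Markov with rates
\[
\nu_\mu(y,\tau)=k_\mu(y,\tau)\,W_\mu(y,\tau)\,
\frac{\phi(y^\mu,\tau)}{\phi(y,\tau)}.
\]
These lie between fixed positive multiples of $k_\mu$. They may depend on all
coordinates, so the marginals $\vR_\omega$ need not be Markov.

To handle the marginals I use two standard facts about point
processes~\cite{bremaud,jacod}.
\begin{enumerate}
\item If a counting process is adapted to a smaller history, its intensity for
that history is the conditional expectation of its original intensity (taken
in a predictable version).
\item Suppose two laws of a jump process have equivalent initial distributions
and bounded intensities $\nu_\mu$ and $k_\mu$ for the process's own history,
with $\nu_\mu$ between fixed positive multiples of $k_\mu$. Then their
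log-likelihood ratio is that of the initial state plus
$\sum_{\text{moves}}\ln(\nu_\mu/k_\mu)-\int d\tau\sum_\mu(\nu_\mu-k_\mu)$.
\end{enumerate}
Let $\mathcal H^\omega_\tau$ be the history of $y_\omega$ strictly before
$\tau$, including its initial state. By the first fact, a move $\mu\in\MM_i$
with $i\in\omega$ has intensity
\[
\nu^\omega_\mu(\tau)=\E_\vR\big[\nu_\mu(y(\tau-),\tau)\,\big|\,
\mathcal H^\omega_\tau\big]
\]
under $\vR_\omega$. Under $\hP_\omega$ its intensity is still
$k_\mu(y(\tau-),\tau)$, which is $\mathcal H^\omega_\tau$-measurable because
$r(i)\subseteq\omega$. In particular, $\nu_\mu^\omega$ also lies between fixed
positive multiples of $k_\mu$.

Apply the second fact to $\vR_\omega$ and $\hP_\omega$, and average under
$\vR$. The initial state $y_\omega(0)=x_\omega(t_f)$ contributes
$\De(\omega)$. The expected sum over moves equals the expected integral
against $\nu_\mu^\omega\,d\tau$. Thus
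$\Dr(\omega)-\De(\omega)=\sum_{i\in\omega}f_i(\omega)$, where
\begin{equation}
f_i(\omega)=\sum_{\mu\in\MM_i}\int_0^{t_f}\!d\tau\
\E_\vR\,\psi\big(\nu^\omega_\mu(\tau),\,k_\mu(y(\tau-),\tau)\big),
\qquad\psi(u,k):=u\ln\frac uk-u+k,
\end{equation}
and $\psi(0,0):=0$. The function $\psi$ is non-negative and convex in $u$. If
$i\in\omega\subseteq\omega'$, then
$\nu^\omega_\mu=\E_\vR[\nu^{\omega'}_\mu\,|\,\mathcal H^\omega_\tau]$, while
the second argument of $\psi$ is $\mathcal H^\omega_\tau$-measurable. The
conditional Jensen inequality gives $f_i(\omega)\le f_i(\omega')$. By
Eq.~\eqref{eq:pmas}, $\Dr-\De\in\CC$.

\subsection*{Decomposition into bands}

Eq.~\eqref{eq:tilt} gives $\ln\av{e^{-Z}}=-\E_\vR Z-\Df(\NN)$, and
Eq.~\eqref{eq:dft} gives $\E_\vR\sigma^\omega=\Dr(\omega)-\Df(\omega)$. Hence
\begin{equation}
\ln\av{e^{-Z}}=-\,c\cdot(\Dr-\De)+c\cdot(\Df-\De)-\Df(\NN).
\label{eq:key}
\end{equation}
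If $c$ is admissible, the first term is non-positive by the previous
subsection.

By the data-processing inequality, $\Df$ and $\De$ are both nondecreasing in
$\omega$, and $0\le\De(\omega)\le\Df(\omega)\le\Df(\NN)$. So for each
$\theta\ge0$ the family
\[
H_\theta:=\{\omega:\Df(\omega)>\theta\}\setminus\{\omega:\De(\omega)>\theta\}
\]
is a band, and $\Df-\De=\int_0^{\Df(\NN)}\one_{H_\theta}\,d\theta$. The second
term in Eq.~\eqref{eq:key} is therefore at most $\kappa(c)\Df(\NN)$. For
admissible $c$ we conclude that
\begin{equation}
\ln\av{e^{-Z}}\le\big(\kappa(c)-1\big)\,\Df(\NN).
\end{equation}
This proves Eq.~\eqref{eq:main} when $\kappa(c)\le1$. Applying that inequality
to $c/\kappa(c)$ and using Markov's inequality proves Eq.~\eqref{eq:tail}.

The support assumption can now be dropped from these inequalities. Mix an
arbitrary $p(0)$ with a fraction $\epsilon$ of the uniform distribution. The
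new path law dominates $(1-\epsilon)\vP$, and its local EPs converge
$\vP$-almost surely to the original ones as $\epsilon\to0$. Fatou's lemma
gives Eq.~\eqref{eq:main} for the original process. The tail bound and
$\av{c\cdot\sigma}\ge0$ follow from it.

\section*{APPENDIX B: Extremal processes}

Two MPPs with the same dependency sets can be \textbf{stacked}: run them
independently, and regard their two $i$-th systems as a single system. Under
stacking, all of $\Delta s^A$, $Q^i$ and $\sigma^\omega$ add.

The processes in this appendix consist of spins with values $\pm1$. Each spin
is frozen, or flips in both directions at the same constant rate. So all
entropy flows vanish. I describe a distribution by its density $\rho$ relative
to the uniform one, with marginals $\rho_\omega$. Along a trajectory,
$\sigma^\omega=\ln\rho_\omega(0)-\ln\rho_\omega(t_f)$.

Such processes are compatible with any dependency sets. If every allowed
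dependency should actually occur, stack on one more spin $z_i$ per system,
uniformly distributed and flipping at rate
$2+\prod_{j\in r(i)\setminus\{i\}}z_j$. This changes no $\Delta s^A$ and no
$Q^i$.

Both constructions use the parity scheme of~\cite{isn}. Let $F$ be a nonempty
up-set. For each $\alpha\in F$ and $j\in\alpha$, give system $j$ a spin
$\zeta_{j,\alpha}$, and put $u_\alpha:=\prod_{j\in\alpha}\zeta_{j,\alpha}$.
Averaging a product $\prod_{\alpha\in F}(1+m_\alpha u_\alpha)$ over the spins
outside a unit $\omega$ deletes exactly the factors with
$\alpha\not\subseteq\omega$. Some factor survives if and only if
$\omega\in F$.

\subsection*{A process for each anchored up-set}

Let $F$ be anchored at $i$. Freeze all the spins $\zeta$, and give system $i$
a further spin $z$ that flips at rate $\gamma>0$. For $0<m(0)<1$, the master
equation is solved by
\begin{equation}
\rho(t)=\frac12\sum_{s=\pm1}\big(1+m(t)sz\big)
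\prod_{\alpha\in F}(1+su_\alpha),\qquad m(t)=m(0)e^{-2\gamma t}.
\end{equation}
Its support, which is invariant, is the set where all $u_\alpha$ have a common
value $s$.

For $\omega\notin F$ the product is deleted, and the sum over $s$ gives
$\rho_\omega=1$. For $\omega\in F$ we have $i\in\omega$, and on the support
$\rho_\omega(t)$ is a constant times $1+m(t)sz$. So on every trajectory,
\begin{equation}
\sigma^\omega=\one_F(\omega)\,\xi,\qquad
\xi:=\ln\frac{1+m(0)\,s\,z(0)}{1+m(t_f)\,s\,z(t_f)}.
\label{eq:xi}
\end{equation}
The variable $\xi$ is not constant. Its mean is $g(m(0))-g(m(t_f))$, where
\begin{equation}
g(m):=\tfrac12(1+m)\ln(1+m)+\tfrac12(1-m)\ln(1-m).
\label{eq:g}
\end{equation}
This mean can take any value in $(0,\ln2)$. Stacking finitely many such
processes therefore realizes every element of $\CC$, with the empty stack
giving $0$. This completes the proof of Result~\ref{res:cone}.

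If $c(F)<0$, this process has
$\av{e^{-c\cdot\sigma}}\ge e^{-c(F)\av\xi}>1$. Stacking $n$ copies raises the
left side to the $n$-th power. So that average is unbounded whenever $c$ is
not admissible.

\subsection*{A process for each band}

Let $H=F\setminus G$ be a nonempty band, put $n=|F|$, and take
$0<\epsilon\le1$. Freeze the spins $\zeta_{j,\alpha}$ with $\alpha\in G$. Let
those with $\alpha\in H$ flip at rate $\ln2/(2|\alpha|t_f)$. The master
equation is solved by the strictly positive density
\begin{equation}
\rho(t)=\epsilon+(1-\epsilon)\prod_{\alpha\in F}
\big(1+m_\alpha(t)u_\alpha\big),\qquad
m_\alpha(t)=\begin{cases}1,&\alpha\in G,\\2^{-t/t_f},&\alpha\in H.\end{cases}
\end{equation}
Consider the event that $u_\alpha=-1$ at time $0$ for all $\alpha\in F$. It
has probability $\epsilon2^{-n}$. On this event there are three cases.
\begin{enumerate}
\item If $\omega\notin F$, then $\rho_\omega=1$ at both times, so
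$\sigma^\omega=0$.
\item If $\omega\in G$, the frozen factor $1+u_\omega$ vanishes. So
$\rho_\omega=\epsilon$ at both times, and $\sigma^\omega=0$.
\item If $\omega\in H$, then $\rho_\omega(0)=\epsilon$. Since $G$ is an
up-set, $\omega$ contains no member of $G$. Every surviving factor at $t_f$ is
thus $1/2$ or $3/2$, so $2^{-n}\le\rho_\omega(t_f)\le2^n$ and
$|\sigma^\omega-\ln\epsilon|\le n\ln2$.
\end{enumerate}
With $C_0:=n\ln2\sum_\omega|c_\omega|$, it follows that
\begin{equation}
\vP\big(c\cdot\sigma\le c(H)\ln\epsilon+C_0\big)\ge2^{-n}\epsilon .
\label{eq:rare}
\end{equation}
Hence $\av{e^{-c\cdot\sigma}}\ge2^{-n}e^{-C_0}\epsilon^{1-c(H)}$, which
diverges as $\epsilon\to0$ if $c(H)>1$.

For the tail exponent, choose $H$ with $c(H)=\kappa(c)>0$ and set
$\epsilon=e^{-(a+C_0)/\kappa(c)}$. Then Eq.~\eqref{eq:rare} gives the claimed
lower bound, with $\eta(c)=2^{-n}e^{-C_0/\kappa(c)}$. This completes the proof
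of Result~\ref{res:main}.

\section*{APPENDIX C: Classification of the exact IFTs}

\subsection*{Every tower gives an IFT}

Let $\alpha_1,\dots,\alpha_k$ be disjoint units inside a unit $\beta$. I first
show that
\begin{equation}
\av{\exp\Big(\sum_{j=1}^k\sigma^{\alpha_j}-\sigma^\beta\Big)
\,\middle|\,\vx_{\alpha_1}}=1 .
\label{eq:cond}
\end{equation}
Let $\varphi\ge0$ be a function of $\vx_{\alpha_1}$. By Eq.~\eqref{eq:dft} for
$\beta$,
\[
\av{\varphi\,e^{-\sigma^\beta}\prod_je^{\sigma^{\alpha_j}}}
=\E_{\hP}\Big[\varphi\prod_je^{\sigma^{\alpha_j}}\Big].
\]
Condition the right side on $x(t_f)$, the state from which the reverse process
starts. Disjoint units then evolve independently, with laws
$\hP_{\alpha_j}(\cdot\,|\,x_{\alpha_j}(t_f))$. Since $\vP$ and $\hP$ agree at
time $t_f$, the factor $e^{\sigma^{\alpha_j}}$ is the density of
$\vP_{\alpha_j}(\cdot\,|\,x_{\alpha_j}(t_f))$ relative to that law. So each
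factor with $j\ge2$ averages to $1$, and what remains averages to
$\av{\varphi\,|\,x_{\alpha_1}(t_f)}$. Averaging over $x(t_f)$ gives
$\av\varphi$, which proves Eq.~\eqref{eq:cond}.

In Eq.~\eqref{eq:tower}, the terms with $l\ge2$ depend only on the trajectory
of one member of $\DD_1$. By Eq.~\eqref{eq:cond}, the term $l=1$ can be
deleted without changing the exponential average. Repeating this deletes all
the terms, using the ordinary IFT at the last step if $\DD_n$ is empty. So the
average is $1$.

\subsection*{Every IFT comes from a tower}

Suppose $\av{e^{-c\cdot\sigma}}=1$ is universal. For the process in
Eq.~\eqref{eq:xi}, the function $\theta\mapsto\av{e^{-\theta\xi}}$ is strictly
convex. It equals $1$ at $\theta=0$, and at $\theta=1$ because
$\xi=\sigma^\NN$. It therefore equals $1$ nowhere else, so
\begin{equation}
c(F)\in\{0,1\}\quad\text{for every anchored up-set }F.
\label{eq:01}
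\end{equation}

Let $\mathcal V$ be the family of units with $c_\omega\ne0$, and let
$\mathcal V_i$ consist of those that contain system $i$. If a nonempty
$T\subseteq\mathcal V_i$ is upward closed within $\mathcal V_i$, the up-set it
generates is anchored at $i$ and meets $\mathcal V$ exactly in $T$. So
$c(T)\in\{0,1\}$ by Eq.~\eqref{eq:01}.

Start with $T=\emptyset$. Any maximal member $\omega$ of
$\mathcal V_i\setminus T$ can be added to $T$ while keeping it upward closed.
As $c_\omega\neq0$, this forces $c_\omega=1$ if $c(T)=0$, and $c_\omega=-1$ if
$c(T)=1$. There cannot be two maximal members, since adding both would give a
total of $2$ or $-1$. Add the unique one and repeat. This shows that
$\mathcal V_i$ is a chain, with coefficients $1,-1,1,\dots$ from the top down.

Since this holds for each $i$, any two members of $\mathcal V$ are nested or
disjoint. Two disjoint units form a band, and $\kappa(c)\le1$ by
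Result~\ref{res:main}. So no two units with coefficient $1$ are disjoint, and
those units form a chain $\beta_1\supsetneq\dots\supsetneq\beta_n$.

For a unit with coefficient $-1$, the smallest member of $\mathcal V$ properly
containing it is some $\beta_l$. Put that unit in $\DD_l$. Two members of
$\DD_l$ cannot be nested, so they are disjoint. For $l<n$, the alternation of
signs places exactly one member of $\mathcal V$ strictly between $\beta_{l+1}$
and $\beta_l$, and that member belongs to $\DD_l$. These data form a tower
with coefficient vector $c$, which proves Result~\ref{res:exact}.

\section*{APPENDIX D: Prescribing entropy flows and entropy changes}

The condition in Result~\ref{res:heat} is necessary by Result~\ref{res:cone},
since the finitely generated cone $\CC$ is closed.

For sufficiency, call a pair $(q,h)$ \textbf{reachable} if the required
sequence of MPPs exists. Stacking shows that sums of reachable pairs are
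reachable. Suppose $v(\omega)=h(\omega)-\sum_{i\in\omega}q_i$ lies in $\CC$.
Appendix~B gives an MPP with expected EPs $v$. Subtracting its expected
entropy flows and entropy changes from $(q,h)$ leaves an element of
\[
\mathcal L:=\Big\{(q,h):h(\omega)=\sum_{i\in\omega}q_i
\text{ for all }\omega\in\UU\Big\}.
\]
So it suffices to reach all of $\mathcal L$. The processes stacked on for this
purpose have non-negative expected local EPs, so the total approaches $v$ from
above, as was used for Eq.~\eqref{eq:lp}.

Give system $i$ a spin $z$. Let $s$ be either the constant $1$ or an unbiased
frozen spin held by some $j\in r(i)\setminus\{i\}$. Let $m(t)$ be an affine
function with values in $(-1,1)$. Let $z$ jump to the opposite value $z'$ at
rate
\[
\tfrac12\big[\Lambda(1+m\,sz')+\dot m\,sz'\big],
\]
which is positive for large $\Lambda$. Substitution in the master equation
shows that if $z$ starts with the conditional distribution $(1+m(0)sz)/2$
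given all frozen spins, then that distribution is $(1+m(t)sz)/2$ at all times.

The conditional entropy of $z$ changes by $\delta:=g(m(0))-g(m(t_f))$, with
$g$ as in Eq.~\eqref{eq:g}. This can be any number in $(-\ln2,\ln2)$. The net
probability current into $sz=1$ is $\dot m/2$, so
\[
\av{Q^i}=\int_0^{t_f}\!dt\,\frac{\dot m}{2}
\ln\frac{\Lambda(1-m)-\dot m}{\Lambda(1+m)+\dot m}
\ \longrightarrow\ -\int_0^{t_f}\!dt\,\dot m\,g'(m)=\delta
\qquad(\Lambda\to\infty).
\]
I use three versions of this process. In each, $q_i=\delta$ and the other flows
vanish.
\begin{enumerate}
\item If $s=1$, then $h(A)=\delta\,\one[i\in A]$.
\item If $s$ is held by $j$, then $h(A)=\delta\,\one[i\in A,\ j\in A]$.
\item Let $s$ be held by $j$, and let it equal the product of independent
unbiased frozen spins, one held by each member of a nonempty
$T\subseteq\NN\setminus\{i,j\}$. Then
$h(A)=\delta\,\one[i\in A\text{ and }(j\in A\text{ or }T\subseteq A)]$.
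\end{enumerate}
These formulas hold because the frozen spins in $A$ either determine $s$ or
are independent of it. In the latter case $z$ is unbiased and independent of
them at all times.

Stack version 3, or version 1 if $T=\emptyset$, with version 2 for $-\delta$.
This reaches
\begin{equation}
q=0,\qquad h(A)=\delta\,\one[i\in A,\ j\notin A,\ T\subseteq A].
\label{eq:span}
\end{equation}
Further stacking allows any real $\delta$, here and in version 1. For fixed
$i$ and $j$, M\"obius inversion over $T$ shows that the functions in
Eq.~\eqref{eq:span} span all functions supported on
$\{A:i\in A,\ j\notin A\}$. A nonempty set fails to be a unit exactly when it
contains some $i$ but omits some $j\in r(i)$. So every pair $(0,h)$ with $h$
vanishing on $\UU$ is reachable.

Any element of $\mathcal L$ is such a pair plus a sum of pairs from version 1,
one for each system. This proves Result~\ref{res:heat}.

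\end{document}
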